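\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Theorem}
\newtheorem{deduce}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{support}{Lemma}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newcommand{\proof}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\case}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
{\bf\LARGE Hamiltonian Prisms via $\mathbf{EPS}$-Graphs:\\[2mm] The Case of 4-Regular Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The {\em prism} over a graph $G$ is the Cartesian product $G\,\Box\,K_2$. Paulraja proved in 1993 that the prism over every $3$-connected cubic graph is hamiltonian, and Rosenfeld conjectured the same for $4$-connected $4$-regular graphs. We prove this conjecture. We show that such a graph has an $EPS$-graph in which every block is an edge or an even cycle and no vertex lies in more than two blocks. This remains true when parity is measured by arbitrary edge lengths (Theorem~\ref{main}). In particular, the prism over every connected vertex-transitive graph of degree $4$, and over every simple $4$-polytope, is hamiltonian.
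\end{abstract}

\section{Introduction and History}

All graphs are finite, and our terminology is that of \cite{bm}. The graphs in the main results are simple. Auxiliary graphs may have multiple edges, and two parallel edges then form a cycle.

Hamiltonian prisms were first studied in connection with Barnette's conjecture that simple polytopes of dimension at least $4$ are hamiltonian. In 1973, Rosenfeld and Barnette \cite{rb} showed, assuming the four colour theorem, that the prism over a $3$-connected planar cubic graph is hamiltonian. Fleischner \cite{f89} gave a proof independent of that theorem. In 1993, Paulraja \cite{pau} disposed of planarity and settled all $3$-connected cubic graphs; another proof is in \cite{ckrr}. Later, Kaiser et al.\ \cite{kai} observed that having a hamiltonian prism lies strictly between having a hamiltonian path and having a {\em $2$-walk}, that is, a spanning closed walk which visits no vertex more than twice.

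The next case is that of $4$-connected $4$-regular graphs. Meredith \cite{mer} showed that they need not be hamiltonian. On the other hand, an eulerian trail of such a graph is a $2$-walk. Rosenfeld conjectured that they all have a hamiltonian prism. The conjecture is recorded by \v Spacapan \cite[Problem 3.5(1)]{sp1}, in the paper in which he constructed $3$-connected planar graphs whose prisms are not hamiltonian.

The sufficient conditions found so far do not decide this conjecture. They cover graphs whose independence number is at most twice their connectivity \cite{es}, $3$-connected planar graphs of minimum degree at least $4$ \cite{sp2}, and $1$-tough bipartite graphs in which no two vertices of degree at least $4$ are adjacent \cite{sh}. A $2$-walk is not enough even in a $2$-connected bipartite graph \cite{gri}. In this paper we prove Rosenfeld's conjecture. We do not settle the companion question \cite[Problem 3.5(2)]{sp1}, which asks whether $3$-connectivity would suffice.

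Our approach comes from the study of squares of graphs. An {\em $EPS$-graph}, introduced by Fleischner \cite{f74}, is a connected spanning subgraph that splits into a graph with even degrees and a linear forest. Chia, Ekstein and Fleischner \cite{cef} obtain hamiltonian paths with prescribed features in the square by building $EPS$-graphs around a well-chosen cycle, while keeping a few specified vertices free for later use. Across a pair of vertices they use an alternative between a closed structure and one containing an open trail \cite[Theorem 1]{cef}. We take over both ideas. Theorem~\ref{main}(i) keeps three vertices free, and the proof of Theorem~\ref{three} rests on a parity version of that alternative. Related subgraphs were used for prisms in \cite{pau,ckrr}.

In the $4$-regular case there is a further difficulty: a vertex on a cycle has two more edges, and only one of them may be used. We therefore postpone the choice of the connecting edges. Each new part of the subgraph receives three candidates, and all choices are made at the end by means of the cycle-plus-triangles theorem of Fleischner and Stiebitz \cite{fs}. A transversal theorem was used in a similar role, for chordal graphs, by Kabela and Kaiser \cite{kk}.

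\section{Preliminary Discussion}

Every edge $e$ has a non-negative integer {\em length} $\ell(e)$. A path or cycle is {\em even} or {\em odd} according to its total length. A graph is {\em balanced} if all its cycles are even. Equivalently, it has a {\em signing}, that is, a map $\sigma$ from its vertices to $\{0,1\}$ with $\sigma(u)+\sigma(v)\equiv\ell(uv) \pmod 2$ for every edge $uv$.

Given $\sigma:S\to\{0,1\}$, we {\em identify $S$ according to $\sigma$} as follows. For each $v\in S$ we add $\sigma(v)$ to the lengths of the edges at $v$. We then merge $S$ into one vertex and delete the loops.

\begin{define}
A {\em cactus} is a connected graph in which every block is an edge or a cycle and every vertex lies in at most two blocks. A single vertex is a cactus with no blocks. A cactus is {\em even} if it is balanced, and {\em closed} if all its blocks are cycles. A {\em chain from $p$ to $q$}, where $p\ne q$, is a closed cactus whose blocks $Z_1,\dots,Z_k$ are arranged in a path, with $p$ lying only in $Z_1$ and $q$ only in $Z_k$.
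\end{define}

These are the {\em good} cacti of \cite{sp1}. A spanning cactus is an $EPS$-graph, its bridges forming the linear forest. In a $2$-edge-connected graph any two vertices are joined by a chain, as one sees by proceeding block by block. We also allow $p$ or $q$ to be an edge, which is then represented by a subdividing vertex.

For $s:E(G)\to\{0,1\}$, the {\em twisted prism} $G_s$ has vertex set $V(G)\times\mathbb Z_2$. Its edges are the {\em vertical} edges $(v,0)(v,1)$ and the edges $(u,i)(v,i+s(uv))$ for $uv\in E(G)$ and $i\in\mathbb Z_2$. For $s=0$ this is the prism, and the next lemma is then well known \cite{ckrr,sp1}.

\begin{support}\label{prism}
Let $G$ have at least two vertices. If $G$ has a spanning even cactus for the lengths $\ell=1+s$, then $G_s$ is hamiltonian.
\end{support}

\proof For every block $B$ of the cactus there is a cycle on $V(B)\times\mathbb Z_2$ using all vertical edges of this set. If $B$ is an edge, it is a $4$-cycle. If $B$ is a cycle, go around $B$, taking alternately a vertical edge and a copy of the next edge $e$. Each such double step changes the second coordinate by $\ell(e)$, so the walk closes after one round. By induction on the number of blocks, the symmetric difference of these cycles is a hamiltonian cycle. \qed

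A {\em $k$-fan} from $v$ to $S$, where $v\notin S$, consists of $k$ paths from $v$ which are otherwise disjoint and meet $S$ exactly in their last vertices, the {\em feet}. Besides Menger's theorem we need two known results.

\begin{quoted}[\cite{per}]\label{perfect}
Let $H$ be $k$-connected, let $v\notin S\subseteq V(H)$ and $|S|\ge k$. Given a $j$-fan from $v$ to $S$ with $j<k$, there is a $k$-fan from $v$ to $S$ whose feet include those of the given fan.
\end{quoted}

\begin{quoted}[\cite{fs}]\label{cpt}
If a graph on $3n$ vertices is the edge-disjoint union of a hamiltonian cycle and $n$ vertex-disjoint triangles, then it is $3$-colourable.
\end{quoted}

\begin{deduce}\label{trans}
Let the vertex set of a linear forest be partitioned into triples, and let at most two vertices be forbidden. Then some independent set meets every triple and contains no forbidden vertex.
\end{deduce}

\proof Delete the edges lying inside triples. Join the remaining paths into a cycle, inserting after each of them a new path $u_1v_1u_2v_2u_3v_3$ with new triples $\{u_1,u_2,u_3\}$ and $\{v_1,v_2,v_3\}$. Turn every triple into a triangle and apply Theorem~\ref{cpt}. Each colour class contains exactly one vertex of every triple, and some class avoids the forbidden vertices. \qed

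The next lemma is the familiar maximum cut argument. Balanced spanning subgraphs are also the starting point of the cubic case \cite{pau,ckrr}.

\begin{support}\label{maxcut}
Let $T$ be $3$-edge-connected. Any two vertices of $T$ are joined by an even chain. If an edge $e$ lies on an even cycle, then $e$ is joined to every vertex by an even chain.
\end{support}

\proof Let $B$ be a single vertex or the given even cycle, respectively. Among the maps $\sigma:V(T)\to\{0,1\}$ that are signings on $B$, choose one which satisfies the defining congruence on as many edges as possible. These edges form a balanced spanning subgraph $H\supseteq B$.

An edge cut of $T$ that separates vertices of $B$ contains two edges of $B$. Any other cut has a side disjoint from $B$. Changing $\sigma$ on that side shows that at least half of the edges of the cut, hence at least two, are in $H$. So $H$ is $2$-edge-connected and contains the required chain. \qed

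\begin{support}\label{odd}
Let $e$ be an edge of a loopless connected graph $T$ without cutvertices. If $T-e$ is not balanced, then $e$ lies on an even cycle.
\end{support}

\proof Join the ends of $e$ to an odd cycle of $T-e$ by two disjoint, possibly trivial, paths. The two arcs of the odd cycle between the ends of these paths differ in parity, so one of them completes an even cycle. \qed

\begin{support}\label{path}
Let $x,y,a,b$ be distinct vertices. If there are $3$-fans from $a$ to $\{x,y,b\}$ and from $b$ to $\{x,y,a\}$, then there is an $xy$-path through $a$ and $b$.
\end{support}

\proof The first fan contains an $xy$-path $P$ through $a$ that avoids $b$. The second contains a $3$-fan from $b$ to $V(P)$. Two of its feet lie on the same one of the subpaths from $a$ to $x$ and from $a$ to $y$. Reroute $P$ between them through $b$. \qed

\begin{support}\label{reroute}
Let $H$ have maximum degree at most $4$, and let $Z\subseteq H$ be a chain from $p$ to $q$. If $b\notin V(Z)$ is joined to $V(Z)$ by three edge-disjoint paths, then $H$ has a closed cactus containing $p$, $q$ and $b$.
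\end{support}

\proof We may assume that the paths meet $Z$ only in their last vertices, which we again call feet. No foot is a cutvertex of $Z$, because of the degree bound. If two paths have the same foot, their union is connected and has even degrees. It contains a chain from that foot to $b$, which we add to $Z$.

So let the feet be distinct. Take any two of the paths, with feet $u,u'$, and add a temporary edge $uu'$. The resulting graph has even degrees, so it contains a chain from this edge to $b$. Deleting the temporary edge leaves a $uu'$-path $P$, possibly with a chain attached at an inner vertex. This subgraph contains $b$ and meets $Z$ only in $u,u'$. It suffices to build $P$ into a closed cactus in $Z\cup P$ containing $p$ and $q$.

Let $Z_1,\dots,Z_k$ be the cycles of $Z$. Put $v_0=p$ and $v_k=q$, and let $v_i$ be the common vertex of $Z_i$ and $Z_{i+1}$ for $0<i<k$. If all three feet lie on one cycle $Z_i$, choose $u,u'$ on the same $v_{i-1}v_i$-path of $Z_i$, and replace the part of this path between them by $P$.

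Otherwise choose $u\in Z_i$ and $u'\in Z_j$ with $i<j$. Replace $Z_i,\dots,Z_j$ by the following cycle. It goes from $u$ along $Z_i$ through $v_{i-1}$ to $v_i$, along the intermediate cycles to $v_{j-1}$, along $Z_j$ through $v_j$ to $u'$, and back along $P$. \qed

For unit lengths, the following lemma is a special case of a theorem of Bondy and Lov\'asz \cite{bl}.

\begin{support}\label{bl}
Any three vertices $a,b,c$ of a $3$-connected graph lie on an even cycle.
\end{support}

\proof Take three internally disjoint $ab$-paths. If $c$ lies on none of them, take a $3$-fan from $c$ to their union. Either its feet are inner vertices of three different paths, and we have a subdivision of $K_{3,3}$ with colour class $\{a,b,c\}$, or one path can be rerouted through $c$.

If $c$ lies on one of the paths, Theorem~\ref{perfect} gives a $3$-fan from $c$ to the cycle formed by the other two, with $a$ and $b$ among its feet. This is a subdivision of $K_4$ in which $a,b,c$ are branch vertices.

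Both $K_4$ and $K_{3,3}$ have three hamiltonian cycles which together cover every edge exactly twice. The corresponding cycles pass through $a,b,c$, and their lengths have an even sum. So one of them is even. \qed

We shall need a version of this lemma which tolerates $2$-vertex cuts.

\begin{result}\label{three}
Let $T$ be a $3$-edge-connected graph of maximum degree at most $4$ in which at least four vertices are called terminals. Let $K$ consist of one vertex or of two adjacent vertices. Suppose that every non-empty $U\subseteq V(T)-K$ with at most two neighbours outside $U$ contains at least two terminals. Then $T$ has an even closed cactus containing three terminals.
\end{result}

\proof $T$ has no cutvertex, since a cutvertex would have degree at least $6$. By Lemma~\ref{bl} we may assume that $T$ has a $2$-vertex cut. Choose such a cut $\{x,y\}$ and a component $U$ of $T-\{x,y\}$ disjoint from $K$, with $|U|$ as small as possible. Then $U$ contains two terminals $a,b$.

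Let $T_1$ be formed by the edges with an end in $U$, let $T_2=T-U$, and let $T_1^+$ be $T_1$ together with a new edge $xy$. The graph $T_1^+$ is $3$-connected. Indeed, a cut of at most two vertices would leave a component avoiding $x$ and $y$, and this component would be a smaller choice for $U$.

If $T_1$ contains a third terminal, give the new edge the length of an $xy$-path in $T_2$ and apply Lemma~\ref{bl} to $T_1^+$. So let $c$ be a terminal in $T_2-\{x,y\}$. By Lemma~\ref{path}, $T_1$ has an $xy$-path $P$ through $a$ and $b$.

\case{(a)} Suppose $T_1$ has $xy$-paths through $a,b$ of both parities. As $T$ is $2$-connected, $T_2$ has an $xy$-path through $c$. One of the former paths closes it to an even cycle.

\case{(b)} Otherwise give the new edge the length $\ell(P)+1$. Then every cycle of $T_1^+$ through $a$, $b$ and the new edge is odd. Hence Lemma~\ref{bl} yields even cycles $C_x,C_y\subseteq T_1$ through $x,a,b$ and through $y,a,b$, respectively.

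In $T_2$, identify $\{x,y\}$ to a vertex $v$ according to $\sigma(x)=0$ and $\sigma(y)\equiv\ell(P)$. The resulting graph is a contraction of $T$, so it is $3$-edge-connected. By Lemma~\ref{maxcut} it has an even chain from $v$ to $c$, and this chain has exactly two edges at $v$. If both come from $x$, add $C_x$. If both come from $y$, add $C_y$. If one comes from each, insert $P$. In every case we obtain an even closed cactus in $T$ containing $a,b,c$. \qed

\section{$4$-Regular Graphs}

From now on $G$ is a $4$-connected $4$-regular graph with arbitrary edge lengths. For $X\subseteq V(G)$, let $\partial X$ be the set of edges with exactly one end in $X$. If $\emptyset\ne X\ne V(G)$, then $|\partial X|$ is even and at least $4$.

\begin{define}
A set $X$ is an {\em atom} if $|\partial X|=4$; it is {\em trivial} if $|X|=1$. A non-empty set $X$ {\em accepts} $F\subseteq\partial X$ if $G[X]$ has a spanning even cactus such that, for every $v\in X$, the number of blocks containing $v$ plus the number of edges of $F$ at $v$ is at most $2$.
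\end{define}

If $X$ accepts $F$, then it accepts every subset of $F$. A trivial atom accepts any two of its four edges.

\begin{result}\label{main}
(i) If $X$ is a non-trivial atom of $G$, then any two edges of $\partial X$ belong to a set of three edges accepted by $X$.

(ii) $G$ has a spanning even cactus.
\end{result}

Together with Lemma~\ref{prism}, this gives Rosenfeld's conjecture and somewhat more.

\begin{deduce}\label{ros}
The prism over every $4$-connected $4$-regular graph is hamiltonian, and so is every twisted prism over such a graph.
\end{deduce}

A connected vertex-transitive graph of degree $d$ has connectivity at least $2(d+1)/3$ \cite[Theorem 3.4.2]{gr}, and the graph of a $4$-polytope is $4$-connected \cite{bal}. Hence Corollary~\ref{ros} gives the following special cases of the vertex-transitive hamiltonicity problem and of Barnette's conjecture.

\begin{deduce}
The prism over a connected vertex-transitive graph of degree $4$ is hamiltonian. So is the prism over a simple $4$-polytope.
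\end{deduce}

We outline the proof of Theorem~\ref{main}(i). We start from an even closed cactus containing three of the four vertices of $X$ that have a neighbour outside $X$, and we absorb the rest of $X$ piece by piece. Lemma~\ref{piece} provides the pieces. Each piece has three candidates for the edge that will join it to the earlier ones. The conflicts between candidates form a linear forest, and Corollary~\ref{trans} resolves them.

\medskip\noindent{\bf Observation (*):} {\em

(i) Let $X$ and $Y$ be disjoint sets accepting $F_1$ and $F_2$, respectively, and let $e\in F_1\cap F_2$. Then $X\cup Y$ accepts $(F_1\cup F_2)\cap\partial(X\cup Y)$. We call this {\em gluing along $e$}.

(ii) If $X$ is a non-trivial atom, the edges of $\partial X$ have four distinct ends in $X$.

(iii) Let $\emptyset\ne U\subseteq W\subsetneq V(G)$, where every vertex of $U$ has at least three neighbours in $W$, and $U$ has at most two neighbours in $W-U$. Then at least two vertices of $U$ have a neighbour outside $W$.

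(iv) If the four ends in (ii) are $x,y,a,b$, in any order, then $G[X]$ has an $xy$-path through $a$ and $b$.}

\medskip
For (i), add $e$ as a bridge between the two cacti. In (ii) we have $|X|\ge4$ because $G$ is simple, so three or fewer ends would form a vertex cut. In (iii) we have $|U|\ge 2$. If at most one vertex of $U$ had a neighbour outside $W$, then this vertex (if any) and the neighbours of $U$ in $W-U$ would form a cut of at most three vertices. Finally, (iii) with $W=X$ and Menger's theorem provide the two fans required in Lemma~\ref{path}, which proves (iv).

\begin{support}\label{piece}
Let $\emptyset\ne R\subsetneq V(G)$, and suppose that every atom $A\subseteq R$ accepts any two edges of $\partial A$. Let all edges of $\partial R$ be called {\em live}, except for at most one, which is called {\em idle}. Then one of the following holds.

(I) There are a set $Y\subseteq R$, three live edges $e_1,e_2,e_3\in\partial Y$, and disjoint pairs of edges of $\partial Y$, called {\em mates}, with two properties. No $e_i$ is the mate of the idle edge, and $Y$ accepts every $F\subseteq\partial Y$ containing at most one live edge and no pair of mates.

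(II) There are disjoint atoms $Y_1,Y_2\subseteq R$ with $\partial Y_i=\{e_i,e_i',h,g_i\}$, where $e_i,e_i'$ are live, $h$ joins $Y_1$ to $Y_2$, and $g_i$ ends in $R-(Y_1\cup Y_2)$.
\end{support}

\proof For $Y\subseteq R$, let $\lambda(Y)$ be the number of live edges in $\partial Y$. We first note three situations in which (I) holds.

\case{(a)} {\em $Y\subseteq R$ is an atom with $\lambda(Y)\ge3$.} No mates are needed, since $F$ has at most two edges.

\case{(b)} {\em $G[R]$ contains an even closed cactus $Z$, and there are three live edges whose ends in $R$ lie in $Z$ and are not incident with the idle edge.} Put $Y=V(Z)$, and let two edges of $\partial Y$ be mates if they have the same end in $Y$. A vertex in two blocks of $Z$ has no further edges, so $Y$ accepts every set containing no pair of mates.

\case{(c)} {\em $G[R]$ contains an even closed cactus $Z$ and, disjoint from it, an atom $A$ with two live edges $e_1,e_2$ and two edges to distinct vertices $x,y$ of $Z$.} Put $Y=V(Z)\cup A$. Let two edges of $\partial Y$ be mates if they have the same end in $Z$, or if one ends at $x$ and the other at $y$. These pairs are disjoint, since $x$ and $y$ each have at most one edge in $\partial Y$. {\em Assume also that $Z$ is incident with a live edge $e_3$ which is not the mate of the idle edge.}

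Given $F$ as in (I), one of $x,y$, say $x$, is not incident with $F$. Let $g$ be the edge from $A$ to $x$. Then $V(Z)$ accepts $g$ together with the edges of $F$ at $Z$. Also $A$ accepts $g$ together with the at most one edge of $F$ at $A$. Glue along $g$.

\medskip
We now assume that (II) fails, and find one of (a), (b), (c).

\case{(1) Choice of a region.} There is a $2$-edge-connected component of $G[R]$, possibly a single vertex, whose vertex set $C$ has at most one edge in $\partial C$ that is not live. To see this, take a component of $G[R]$. If it has no bridge, it will do. Otherwise two of its $2$-edge-connected components are incident with exactly one bridge each, and one of them is not incident with the idle edge.

If $C$ is an atom, (a) applies. So assume $|\partial C|\ge6$, whence $\lambda(C)\ge5$. Let $m$ be the end in $C$ of the edge of $\partial C$ that is not live. If there is no such edge, let $m\in C$ be arbitrary.

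A {\em side} is a set $Y\subseteq C-m$ joined to $C-Y$ by exactly two edges. Both $G[Y]$ and $G[C-Y]$ are then connected. Moreover $|\partial Y|=\lambda(Y)+2$, so $\lambda(Y)$ is even and at least $2$. Call $Y$ {\em light} if $\lambda(Y)=2$, that is, if $Y$ is an atom.

If some side is not light, let $W$ be a minimal such side. Otherwise let $W=C$. In either case $\lambda(W)\ge4$, and every side properly contained in $W$ is light.

Let $\mathcal A$ be the family of maximal light sides contained in $W$. Suppose two light sides $Y,Y'$ intersect. By submodularity of cuts in $G[C]$, both $Y\cap Y'$ and $Y\cup Y'$ are sides, and
$$\lambda(Y\cup Y')=4-\lambda(Y\cap Y')\le2 .$$
Hence the members of $\mathcal A$ are disjoint.

No two members of $\mathcal A$ are adjacent. Two edges between them would disconnect their union from $m$ in $G[C]$, and exactly one edge would give (II). Nor is a member $Y$ adjacent to $C-W$. For otherwise $W-Y$, which is non-empty, would be a light side adjacent to $Y$, and hence a second member of $\mathcal A$.

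\case{(2) An auxiliary graph.} We form a graph $T$ from $G[C]$. Replace each $Y\in\mathcal A$, with the two edges joining it to $C-Y$, by one {\em special} edge. If $W\ne C$, replace $C-W$ in the same way by one {\em virtual} edge.

Each new edge stands for a fixed path of $G[C]$ through the replaced set, and receives the length of this path. For $Y\in\mathcal A$ we choose the path so that it contains the ends in $Y$ of both live edges of $\partial Y$. This is clear if $Y$ is trivial, and possible by Observation (*)(iv) otherwise. Thus every even closed cactus of $T$ corresponds to an even closed cactus of $G[C]$.

$T$ has at least two vertices. Indeed, if it had only one, counting the four edges of $G$ at that vertex would give $\lambda(W)\le4$ when $W=C$, and $\lambda(W)\le2$ when $W\neq C$.

Furthermore, $T$ is $3$-edge-connected. Consider a cut of $T$ with at most two edges, and put each replaced set together with one end of its new edge. This gives a cut of $G[C]$ of the same size. One of its two parts is a side properly contained in $W$. This side is light, so it lies in a member of $\mathcal A$. But it contains a vertex of $T$, a contradiction.

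It follows that all degrees in $T$ are $3$ or $4$, and that $T$ has no loop and no cutvertex. Call a vertex of $T$ a {\em terminal} if it is incident with a live edge. A terminal is incident with exactly one live edge, and its other three edges lie in $G[C]$. So the number of terminals plus twice the number of special edges equals $\lambda(W)\ge4$. Neither a terminal nor a member of $\mathcal A$ is incident with the idle edge. Consequently, (b) applies as soon as an even closed cactus of $T$ contains three terminals, or a terminal and a special edge, or two special edges.

\case{Case (A):} $T$ has no special edge.

Then $V(T)=W$, and there are at least four terminals. Let $K=\{m\}$ if $W=C$, and let $K$ consist of the ends of the virtual edge otherwise. A vertex of $W-K$ with a neighbour outside $W$ is a terminal. By Observation (*)(iii), the hypothesis of Theorem~\ref{three} holds, and (b) applies.

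\case{Case (B):} $T$ has a special edge $e=xy$ and a terminal.

If some special edge lies on an even cycle, Lemma~\ref{maxcut} joins it to a terminal by an even chain, and (b) applies. So assume that no special edge does. By Lemma~\ref{odd}, $T-e$ is balanced. It is also $2$-edge-connected, so each of its edges lies on an even cycle. Hence $e$ is the only special edge, and there are at least two terminals.

Choose a terminal $b$. If one of $x,y$ is incident with the idle edge, and so is not a terminal, choose $b\notin\{x,y\}$. Take a chain $Z$ from $x$ to $y$ in $T-e$. If $b\notin V(Z)$, then $T$ has three edge-disjoint paths from $b$ to $V(Z)$. Stopped at their first vertices in $Z$, they avoid $e$. By Lemma~\ref{reroute}, $T-e$ has in any case a closed cactus containing $x,y,b$, and this cactus is even. Now (c) applies, with $A$ the atom replaced by $e$ and with $e_3$ the live edge at $b$.

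\case{Case (C):} $T$ has no terminal.

Then there are at least two special edges. All vertices of $T$, except possibly $m$, have degree $4$. Since the number of vertices of odd degree is even, $T$ is $4$-regular. Its cuts are therefore even, and $T$ is $4$-edge-connected.

As in Case (B), some special edge $e'$ lies on an even cycle. Let $e=xy$ be another special edge. It suffices to find an even closed cactus in $T$ containing $e'$, $x$ and $y$. For if it contains $e$, then (b) applies. If it does not, then (c) applies to the atom replaced by $e$, with $e_3$ a live edge of the atom replaced by $e'$.

By Lemma~\ref{maxcut} there is an even chain $Z$ from $e'$ to $y$. We may assume that $x\notin V(Z)$. There are four edge-disjoint paths from $x$ to $V(Z)$, meeting $Z$ only in their last vertices, and three of them avoid $e$. Let $H$ be the union of $Z$ and these three paths. If $H$ is balanced, Lemma~\ref{reroute} gives the desired cactus.

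Otherwise, in $H+e$ identify $V(Z)$ according to a signing of $Z$, obtaining a graph $H'$. Then $H'-e$ is not balanced. Every edge of $H'$ lies on a cycle through $e$, so $H'$ has no cutvertex. By Lemma~\ref{odd}, $e$ lies on an even cycle of $H'$. Adding the edges of this cycle to $Z$ gives a balanced $2$-edge-connected subgraph of $T$ containing $e$ and $e'$. A chain from $e$ to $e'$ in this subgraph is the desired cactus. \qed

\noindent{\bf Proof of Theorem \ref{main}.}

For any vertex $z$, the set $V(G)-z$ is a non-trivial atom. By (i) it accepts an edge to $z$, and adding this edge gives (ii). We prove (i) by induction on $|X|$. In particular, every atom $A$ with $|A|<|X|$ accepts any two edges of $\partial A$.

\case{Case (A):} $G[X]$ is not $3$-edge-connected.

Let $X_1,X_2$ partition $X$, with $k\le2$ edges between them. Then
$$8\le|\partial X_1|+|\partial X_2|=4+2k .$$
So $k=2$, and each $X_i$ is an atom incident with two edges of $\partial X$. By Observation (*)(ii) both atoms are non-trivial.

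Let $e_1,e_2$ be the edges of $\partial X$ at $X_1$. By symmetry, the two given edges lie in $\{e_1,e_2,e_3\}$ for some edge $e_3\in\partial X$ at $X_2$. By induction, $X_1$ accepts $\{e_1,e_2,g\}$ for one of the edges $g$ between $X_1$ and $X_2$, and $X_2$ accepts $\{g,e_3\}$. Glue along $g$.

\case{Case (B):} $G[X]$ is $3$-edge-connected.

Take as terminals the four ends in $X$ of the edges of $\partial X$, and let $K$ consist of any one vertex of $X$. By Observation (*)(iii) and Theorem~\ref{three}, $G[X]$ has an even closed cactus $Z_0$ containing three terminals. Let $\rho$ be the edge of $\partial X$ at the remaining terminal, which may or may not lie in $Z_0$.

Let $V(Z_0)\subseteq Q\subseteq X$. A {\em plan} for $Q$ consists of a set $L\subseteq\partial Q$, a family $\mathcal T$ of disjoint triples of edges not in $L$, and a linear forest $\Lambda$ whose vertices are the members of $L$ and of these triples. We require the following.

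\begin{itemize}
\item[(P1)] $\partial Q\cap\partial X\subseteq L$, and at most one edge of $\partial(X-Q)$ is not in $L$.
\item[(P2)] Every member of $L$ has degree at most $1$ in $\Lambda$. No two members of $\partial X$ are adjacent in $\Lambda$. If $\rho\in L$, then $\rho$ is isolated in $\Lambda$.
\item[(P3)] If $I$ is an independent set of $\Lambda$ meeting every triple of $\mathcal T$, then $Q$ accepts $I\cap L$.
\end{itemize}

\case{(1) There is a plan for $Q=V(Z_0)$.} Call two edges of $\partial Q$ mates if they have the same end in $Q$. By Observation (*)(ii), no two edges of $\partial X$ are mates. Let $L=\partial Q$, except that we omit the mate of $\rho$ if $\rho\in\partial Q$ and it has one. Let $\mathcal T=\emptyset$, and let $\Lambda$ join the mates in $L$.

The only edge of $\partial(X-Q)$ that can be missing from $L$ is $\rho$, if $\rho\notin\partial Q$, or the mate of $\rho$, if $\rho\in\partial Q$. So (P1) holds. Properties (P2) and (P3) are immediate.

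\case{(2) A plan for $Q\ne X$ yields a plan for a larger set.} Apply Lemma~\ref{piece} to $R=X-Q$, with the edges of $\partial R\cap L$ as live edges. The only edge of $\partial X$ that can lie in $\partial R$ is $\rho$. If it does, it is the idle edge.

\case{(2.1)} Suppose (I) holds. Put $Q'=Q\cup Y$. Let $N=\partial Y-\partial Q$, except that we omit the mate of $\rho$ if both $\rho$ and its mate belong to this set. Put $L'=(L-\partial Y)\cup N$, and add the triple $\{e_1,e_2,e_3\}$ to $\mathcal T$.

Form $\Lambda'$ from $\Lambda$ as follows. Delete the members of $L\cap\partial Y$ other than $e_1,e_2,e_3$, and add the members of $N$ as new vertices. Join each member of $N$ to its mate whenever that mate lies in $N\cup\{e_1,e_2,e_3\}$.

Each new vertex has degree at most $1$. Each $e_i$ had degree at most $1$ and gains at most one neighbour. So $\Lambda'$ is a linear forest. If $\rho\in N$, it is isolated, because no $e_i$ is its mate. Thus (P2) holds. An edge is omitted from $N$ only if the idle edge is $\rho$ and lies in $\partial Y$, in which case $\rho\notin\partial(X-Q')$. Thus (P1) holds.

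Let $I$ be independent in $\Lambda'$ and meet every triple, and choose $e_i\in I$. The set $I-N$ is independent in $\Lambda$ and meets every old triple. Hence $Q$ accepts $\{e_i\}\cup(I\cap(L-\partial Y))$. The set $\{e_i\}\cup(I\cap N)$ contains just one live edge and no pair of mates, so $Y$ accepts it. Gluing along $e_i$ proves (P3).

\case{(2.2)} Suppose (II) holds. Put $Q'=Q\cup Y_1\cup Y_2$ and
$$L'=(L-\{e_1,e_1',e_2,e_2'\})\cup\{g_1,g_2\},$$
and add the triple $\{e_1,e_1',e_2\}$ to $\mathcal T$. Form $\Lambda'$ from $\Lambda$ by renaming the vertex $e_2'$ as $g_1$ and adding $g_2$ as a new neighbour of $e_2$. Then $\Lambda'$ is a linear forest, and (P1) and (P2) hold.

Let $I$ be independent in $\Lambda'$ and meet every triple. Obtain $I_0$ from $I$ by deleting $g_2$ and changing $g_1$ back to $e_2'$, where these are present. Then $Q$ accepts $I_0\cap L$. Recall that each $Y_i$ accepts any two edges of $\partial Y_i$.

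If $e_2\in I$, then $g_2\notin I$. Glue $Y_2$ along $e_2$ using $\{e_2,h\}$, and then $Y_1$ along $h$ using $\{h,g_1\}$.

If $e_2\notin I$, we may assume that $e_1\in I$. When $g_1\in I$ we have $e_2'\in I_0$. In that case glue $Y_1$ along $e_1$ using $\{e_1,g_1\}$, and $Y_2$ along $e_2'$ using $\{e_2',g_2\}$. When $g_1\notin I$, glue $Y_1$ along $e_1$ using $\{e_1,h\}$, and then $Y_2$ along $h$ using $\{h,g_2\}$.

In every case $Q'$ accepts $I\cap L'$, which proves (P3).

\case{(3) Conclusion.} By (1) and (2) there is a plan for $Q=X$, and in it $L=\partial X$. Choose a set $F\subseteq\partial X$ of three edges containing $\rho$ and the two given edges. By (P2), $F$ is independent in $\Lambda$ and has at most two neighbours, none of which is in $L$.

Apply Corollary~\ref{trans} to $\Lambda-L$ with these neighbours forbidden. It gives an independent set $I$ meeting every triple such that $I\cup F$ is independent in $\Lambda$. By (P3), $X$ accepts $F$. This proves Theorem~\ref{main}. \qed

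\end{document}
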